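\documentclass[11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage{mathpazo}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\sgn}{\mathrm{sign}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title[Period annuli via flight times]
{A short proof of the characterization of period annuli in planar piecewise linear systems\\ with two zones}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2010]{34A36, 34C25, 37C27}

\keywords{Piecewise linear systems, period annuli, Poincar\'e half-maps, flight time}

\begin{abstract}
Carmona, Fern\'andez-S\'anchez, and Novaes determined which planar piecewise linear systems with two zones separated by a straight line have a crossing period annulus. We give a short and self-contained proof of their theorem, based on Liouville's formula and on continuing the flight time analytically to zero. We also restore a normalizing factor that is missing from one of their conditions.
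\end{abstract}

\maketitle

\section{Introduction}

The center problem asks, in its broad form, which members of a family of planar vector fields have an annulus of periodic orbits. Among nonsmooth vector fields, the first family to consider is
\begin{equation}\label{s1}
\dot \x =
\begin{cases}
A_L\x+\bb_L, & \text{if } x\leq 0,\\
A_R\x+\bb_R, & \text{if } x\geq 0,
\end{cases}
\end{equation}
where $\x=(x,y)\in\R^2$ and, for $Z\in\{L,R\}$, $A_Z=(a^Z_{ij})$ is a real $2\times2$ matrix and $\bb_Z=(b_1^Z,b_2^Z)\in\R^2$. On the line $\Sigma=\{x=0\}$, solutions are understood in the sense of Filippov \cite{Fil}. A periodic orbit is called \emph{crossing} if it meets $\Sigma$, and does so only at points where the two values of $\dot x$ have positive product. A \emph{crossing period annulus} is an open annulus filled with such orbits.

Several configurations were first treated separately. Global centers formed by two foci appear in the work of Freire, Ponce \& Torres \cite{FPT}, and centers located on $\Sigma$ in that of Medrado \& Torregrosa \cite{MT}. Centers at infinity were studied by Buzzi, Pessoa \& Torregrosa \cite{BPT} and by Freire et al.\ \cite{FPTT}. The general answer is due to Carmona, Fern\'andez-S\'anchez \& Novaes \cite{CFN}. To state it, write
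\[
T_Z=\operatorname{tr}A_Z,\qquad D_Z=\det A_Z,\qquad a_Z=a_{12}^Zb_2^Z-a_{22}^Zb_1^Z,
\]
and consider the conditions
\[
\text{(H)}:\quad\begin{cases}
a_{12}^La_{12}^R>0;\\
a_L>0\ \text{ or }\ 4D_L-T_L^2>0;\\
a_R<0\ \text{ or }\ 4D_R-T_R^2>0.
\end{cases}
\]

\begin{theorem}\label{main}
Set
\[
\xi_0=a_{12}^La_RT_L-a_{12}^Ra_LT_R,\quad
\xi_\infty=T_L^2D_R-T_R^2D_L,\quad
\beta=a_{12}^Lb_1^R-a_{12}^Rb_1^L.
\]
A crossing period annulus of \eqref{s1} exists exactly when \textup{(H)} is satisfied, $\sgn(T_R)=-\sgn(T_L)$, and $\xi_0=\xi_\infty=\beta=0$.
\end{theorem}

This is \cite[Theorem 1]{CFN}, with one necessary correction. The arXiv version of \cite{CFN} has $a_RT_L-a_LT_R$ in place of $\xi_0$. The two statements agree when $a_{12}^L=a_{12}^R$, and in particular for the Li\'enard canonical form, in which the proof of \cite{CFN} is carried out. However, the reduction to that form multiplies $a_R$ by $a_{12}^L/a_{12}^R$, and without this factor the statement is false (see Remark \ref{rem}).

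The proof in \cite{CFN}, the only one of the whole theorem that we know, starts from the integral characterization of Poincar\'e half-maps \cite{CF}. It obtains $\beta=0$ from a case analysis at the endpoints of their domains, using the Taylor and Newton--Puiseux expansions of \cite{CFGN}. It then obtains $\xi_0=\xi_\infty=0$ from the formulas of \cite{CFN2} for the signs of the first two derivatives of the displacement function. The recent estimates of Xu \& Yu \cite{XY} on the number of limit cycles also exclude annuli in the main parameter regimes, through a case analysis involving third derivatives of the half-maps.

Here these tools are replaced by two observations. First, when the flight time is continued analytically to zero, the graph of a half-map is carried to the tangency point, even if the system has no short arcs. The graph therefore determines that point, and this gives $\beta=0$. Second, by Liouville's formula, the graph then determines the product of the trace and the flight time. For a nonzero trace, this recovers the linear system up to a rescaling, which is the meaning of $\xi_0=\xi_\infty=0$.

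Both observations are contained in Lemma \ref{key} of Section \ref{sec:proof}, from which Theorem \ref{main} follows at once. The facts collected in Section \ref{sec:prel} are known. We credit them there and include their proofs, so that no result of the papers above is assumed.

\section{Poincar\'e half-maps and flight times: preliminary results}\label{sec:prel}

We recall the canonical form in Subsection \ref{sec:cf}, define the half-maps in Subsection \ref{sec:def}, and derive the properties that we need in Subsection \ref{sec:prop}.

\subsection{Canonical form}\label{sec:cf}
A crossing periodic orbit passes leftwards through some point $(0,y_0)$ and rightwards through some point $(0,y_1)$. Hence $a_{12}^Z(y_1-y_0)>0$ for $Z=L,R$, so the first line of (H) is necessary. We assume it from now on and put $\rho=a_{12}^L/a_{12}^R>0$. Following \cite{FPT}, we apply the homeomorphism
\[
(x,y)\longmapsto
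\begin{cases}
(x,\ a_{22}^Lx-a_{12}^Ly-b_1^L), & \text{if } x\le0,\\
(\rho x,\ \rho a_{22}^Rx-a_{12}^Ly-b_1^L), & \text{if } x\ge0.
\end{cases}
\]
It preserves both half-planes and the signs of $\dot x$. By substitution, it turns \eqref{s1} into
\begin{equation}\label{cf}
\begin{cases}
\dot x=T_Lx-y,\\ \dot y=D_Lx-a_L,
\end{cases}\text{for } x\le0,
\qquad
\begin{cases}
\dot x=T_Rx-y+b,\\ \dot y=D_Rx-\rho a_R,
\end{cases}\text{for } x\ge0,
\end{equation}
where $b=\beta/a_{12}^R$.

\subsection{Poincar\'e half-maps}\label{sec:def}
Consider the linear system
\begin{equation}\label{lin}
\dot x=Tx-y,\qquad \dot y=Dx-a.
\end{equation}
Its solution starting at $(0,y_0)$, with $y_0>0$, enters the half-plane $x<0$. Let $I$ be the set of those $y_0>0$ for which this solution returns to $\Sigma$ and its first return $(0,y_1)$ has $y_1<0$. The \emph{half-map} is $P(y_0)=y_1$, and the time $\tau=\tau(y_0)>0$ of the first return is the \emph{flight time}. Both ends of the arc are transversal to $\Sigma$, so $I$ is open and $P$ and $\tau$ are smooth.

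The left half of \eqref{cf} has the form \eqref{lin}. So does the right half after the change $(x,y,t)\mapsto(-x/k,\,y-b,\,-t/k)$, where $k>0$ is at our disposal. The respective parameters are
\begin{equation}\label{par}
(T,D,a)=(T_L,D_L,a_L),\qquad
(\wt T,\wt D,\wt a)=(-kT_R,\,k^2D_R,\,-k\rho a_R).
\end{equation}
A tilde will mark every object attached to the second system.

System \eqref{cf} crosses $\Sigma$ leftwards for $y>\max\{0,b\}$ and rightwards for $y<\min\{0,b\}$. The crossings of a Jordan curve alternate in direction along $\Sigma$, so a crossing periodic orbit meets each of these half-lines exactly once. Consequently, a crossing period annulus exists if, and only if, there is a nonempty open interval $J\subset I\cap(\wt I+b)$ such that
\begin{equation}\label{close}
P(y_0)=\wt P(y_0-b)+b\quad\text{for all } y_0\in J.
\end{equation}

\subsection{Properties of the half-maps}\label{sec:prop}
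We integrate \eqref{lin} in two ways. First, if $\lambda\in\C$ is an eigenvalue, that is, $\lambda^2-T\lambda+D=0$, then
\begin{equation}\label{w}
w=y-\lambda x\quad\text{satisfies}\quad \dot w=\lambda w-a.
\end{equation}
Second, let $S(t)=t^2/2+\mathcal O(t^3)$ be the entire function defined by
\begin{equation}\label{S}
\ddot S-T\dot S+DS=1,\qquad S(0)=\dot S(0)=0.
\end{equation}
Since $\ddot x-T\dot x+Dx=a$, the solution starting at any point $(0,y_0)$ has
\begin{equation}\label{x}
x(t)=aS(t)-y_0\dot S(t).
\end{equation}
When $4D>T^2$, we have $\dot S(t)=e^{Tt/2}\sin(\omega t)/\omega$ with $\omega=\sqrt{D-T^2/4}$.

The first proposition (see \cite{CF,CFGN}) accounts for the last two lines of (H).

\begin{proposition}\label{exist}
The set $I$ is nonempty if, and only if, $a>0$ or $4D>T^2$. If this holds and $T=0$, then all small $y_0>0$ belong to $I$ and satisfy $P(y_0)=-y_0$.
\end{proposition}

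\begin{proof}
If $a\le0$ and $\lambda$ is a real eigenvalue, then $e^{-\lambda t}w$ is nondecreasing by \eqref{w}. Thus $w$ cannot pass from $y_0>0$ to $y_1<0$, and $I=\emptyset$.

If $a>0$, fix $t>0$ with $S(t)>0$. Then \eqref{x} gives $x(t)>0$ for all small $y_0>0$. If $4D>T^2$, fix $t>0$ with $\dot S(t)<0$. Then $x(t)>0$ for all large $y_0$. All these solutions have a first return, with $y_1=-\dot x(\tau)\le0$. By backward uniqueness, $y_1=0$ for at most one of them, so $I\neq\emptyset$.

For $T=0$, the solutions with small $y_0>0$ return in both cases, since \eqref{lin} is a linear center if $D>0$. The first integral $y^2+Dx^2-2ax$ gives $y_1=-y_0$.
\end{proof}

The next proposition concerns the polynomial
\[
W(y)=Dy^2-aTy+a^2=(a-\lambda_1y)(a-\lambda_2y)
\]
of \cite{CF}, where $\lambda_1,\lambda_2$ are the eigenvalues. The two identities can be found in this form in \cite[Section 2]{XY}.

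\begin{proposition}\label{liou}
If $y_0\in I$ and $y_1=P(y_0)$, then
\begin{equation}\label{id}
y_1P'(y_0)=e^{T\tau}y_0,\qquad W(y_1)=e^{T\tau}W(y_0),
\end{equation}
and $W$ has no nonzero root in the interval $(y_1,y_0)$.
\end{proposition}

\begin{proof}
Let $\varphi(t,y_0)$ be the solution starting at $(0,y_0)$. Liouville's formula gives $\det(\partial_t\varphi,\partial_{y_0}\varphi)=-y_0e^{Tt}$. At $t=\tau$ we have $\partial_t\varphi=(-y_1,-a)$ and $\partial_{y_0}\varphi+\tau'\partial_t\varphi=(0,P')$, so the determinant equals $-y_1P'$. This is the first identity.

By \eqref{w}, $a-\lambda y_1=e^{\lambda\tau}(a-\lambda y_0)$ for $\lambda=\lambda_1,\lambda_2$. The product of these two equalities is the second identity.

If $c\ne0$ is a real root of $W$, then $\lambda=a/c$ is a real eigenvalue, so $a>0$ by Proposition \ref{exist}. Dividing the equality above by $\lambda\neq0$, we get $c-y_1=e^{\lambda\tau}(c-y_0)$. Hence $c\notin(y_1,y_0)$.
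\end{proof}

Finally, we parametrize the half-map by the flight time. This device is classical \cite{AVK,FPT}, and a form of it that does not depend on the spectrum is used in \cite[Section 2]{XY}.

\begin{proposition}\label{time}
Let $y_0\in I$ and $y_1=P(y_0)$.
\begin{enumerate}
\item[(a)] If $a=0$, then $\tau=\pi/\omega$ and $y_1=-e^{\pi T/(2\omega)}y_0$.
\item[(b)] If $a\ne0$, then $y_0=U(\tau)$ and $y_1=U(-\tau)$, where
\[
U(t)=aS(t)/\dot S(t)=at/2+\mathcal O(t^2)
\]
is meromorphic in $\C$. In particular, $\tau$ is injective on $I$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $a=0$, then $4D>T^2$ and $x(t)=-y_0e^{Tt/2}\sin(\omega t)/\omega$, which gives (a). Let $a\neq0$. Applying \eqref{x} from each end of the arc, we get
\[
aS(\tau)=y_0\dot S(\tau),\qquad aS(-\tau)=y_1\dot S(-\tau).
\]
If $\dot S$ vanished at $\tau$ or at $-\tau$, then $S$ would vanish there too. By uniqueness in \eqref{S}, $S$ would be $\tau$-periodic, and so would $x$. This is impossible because $\dot x(0)<0<\dot x(\tau)$.
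\end{proof}

\section{Characterization of crossing period annuli}\label{sec:proof}

The following lemma says how much of a linear system can be read from a piece of the graph of its half-map.

\begin{lemma}\label{key}
Suppose that the half-maps of two systems of the form \eqref{lin} satisfy \eqref{close} on a nonempty open interval $J$. Then $b=0$ and $\sgn(T)=\sgn(\wt T)$. If, moreover, $T=\wt T\ne0$, then $a=\wt a$ and $D=\wt D$.
\end{lemma}

\begin{proof}
By Proposition \ref{time}, the graph of $P$ over $J$ is traced, for $t$ in a real open interval, by
\[
(p(t),q(t))=
\begin{cases}
(U(t),\,U(-t)), & \text{if } a\ne0,\\
(t,\,-e^{\pi T/(2\omega)}t), & \text{if } a=0.
\end{cases}
\]
In both cases $p$ and $q$ are meromorphic in $\C$, with $p(0)=q(0)=0$ and $\dot p(0)\ne\dot q(0)$. On that interval, \eqref{close} reads $q-b=\wt P(p-b)$. Eliminating the exponential from the identities \eqref{id} for the second system, we find
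\[
(q-b)\,\wt W(p-b)\,\dot q=(p-b)\,\wt W(q-b)\,\dot p .
\]
Both sides are meromorphic, so by the identity theorem they also agree at $t=0$. This gives
\[
b\,\wt W(-b)=0.
\]
Now take $y_0\in J$. Since $P(y_0)<0<y_0$, the number $-b$ lies strictly between $\wt P(y_0-b)=P(y_0)-b$ and $y_0-b$. By Proposition \ref{liou}, $\wt W$ has no nonzero root there. Hence $b=0$.

Thus $P=\wt P$ on $J$, and the first identity in \eqref{id} yields
\[
T\tau=\wt T\,\wt\tau\quad\text{on } J.
\]
Flight times are positive, so $\sgn(T)=\sgn(\wt T)$.

Finally, let $T=\wt T\ne0$, so that $\tau=\wt\tau$ on $J$. If this function is constant, Proposition \ref{time} gives $a=\wt a=0$ and $\omega=\wt\omega$, whence $D=\wt D$. Otherwise it gives $a\wt a\neq0$ and $U=\wt U$ on the interval $\tau(J)$, hence everywhere. Comparing derivatives at $t=0$, we get $a=\wt a$. Then $S$ and $\wt S$ have the same logarithmic derivative $a/U$ and the same leading term $t^2/2$. Therefore $S=\wt S$, and \eqref{S} gives $D=\wt D$.
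\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Subsection \ref{sec:cf}, we may assume that $a_{12}^La_{12}^R>0$. By Proposition \ref{exist} and \eqref{par}, the rest of (H) says that $I$ and $\wt I$ are nonempty. Choose $k=-T_L/T_R$ if $T_LT_R<0$, and $k=1$ otherwise. For $T_LT_R<0$, \eqref{par} gives
\begin{equation}\label{xi}
T=\wt T\neq0,\qquad \xi_0=a_{12}^RT_R\,(\wt a-a),\qquad \xi_\infty=T_R^2\,(\wt D-D).
\end{equation}

Suppose that there is a crossing period annulus. Then \eqref{close} holds on some interval, so (H) is satisfied, and Lemma \ref{key} gives $\beta=0$ and $\sgn(T_L)=-\sgn(T_R)$. If both traces vanish, then so do $\xi_0$ and $\xi_\infty$. If not, they vanish by \eqref{xi} and the last assertion of Lemma \ref{key}.

Conversely, suppose that the conditions of the theorem hold, so that $b=0$. If both traces vanish, then $P(y_0)=-y_0=\wt P(y_0)$ for all small $y_0>0$, by Proposition \ref{exist}. If not, \eqref{xi} shows that the two systems \eqref{par} are identical, so $P=\wt P$ on the nonempty open set $I$. In both cases \eqref{close} holds on an interval, and there is a crossing period annulus. \qed

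\begin{remark}\label{rem}
The factors $a_{12}^L$ and $a_{12}^R$ in $\xi_0$ cannot be omitted. For $c>0$, take the vector field $(x-y,\,-1)$ in $x\le0$ and $(-2x-2y,\,c)$ in $x\ge0$. Then $T_L=a_L=1$, $T_R=-2$, $a_R=-2c$, condition (H) holds, and $\xi_\infty=\beta=0$. Moreover,
\[
\xi_0=2c-4,\qquad a_RT_L-a_LT_R=2-2c.
\]
For $c=2$, the right field is twice the image of the left one under $(x,t)\mapsto(-x,-t)$. Each left arc is then closed by its mirror image, so there is a crossing period annulus although $a_RT_L-a_LT_R\ne0$. For $c=1$, this quantity vanishes, but Theorem \ref{main} shows that there is no such annulus.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AVK} A. A. Andronov, A. A. Vitt, and S. E. Khaikin, \emph{Theory of Oscillators}, Pergamon Press, Oxford, 1966.

\bibitem{BPT} C. Buzzi, C. Pessoa, and J. Torregrosa, Piecewise linear perturbations of a linear center, \emph{Discrete Contin. Dyn. Syst.} 33 (2013), 3915--3936.

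\bibitem{CF} V. Carmona and F. Fern\'andez-S\'anchez, Integral characterization for Poincar\'e half-maps in planar linear systems, \emph{J. Differential Equations} 305 (2021), 319--346.

\bibitem{CFGN} V. Carmona, F. Fern\'andez-S\'anchez, E. Garc\'ia-Medina, and D. D. Novaes, Properties of Poincar\'e half-maps for planar linear systems and some direct applications to periodic orbits of piecewise systems, \emph{Electron. J. Qual. Theory Differ. Equ.} 2023, No. 22, 1--18.

\bibitem{CFN} V. Carmona, F. Fern\'andez-S\'anchez, and D. D. Novaes, A succinct characterization of period annuli in planar piecewise linear differential systems with a straight line of nonsmoothness, arXiv:2212.09063 (2022).

\bibitem{CFN2} V. Carmona, F. Fern\'andez-S\'anchez, and D. D. Novaes, Uniqueness and stability of limit cycles in planar piecewise linear differential systems without sliding region, arXiv:2207.14634 (2022).

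\bibitem{Fil} A. F. Filippov, \emph{Differential Equations with Discontinuous Righthand Sides}, Kluwer, Dordrecht, 1988.

\bibitem{FPTT} E. Freire, E. Ponce, J. Torregrosa, and F. Torres, Limit cycles from a monodromic infinity in planar piecewise linear systems, \emph{J. Math. Anal. Appl.} 496 (2021), 124818.

\bibitem{FPT} E. Freire, E. Ponce, and F. Torres, Canonical discontinuous planar piecewise linear systems, \emph{SIAM J. Appl. Dyn. Syst.} 11 (2012), 181--211.

\bibitem{MT} J. C. Medrado and J. Torregrosa, Uniqueness of limit cycles for sewing planar piecewise linear systems, \emph{J. Math. Anal. Appl.} 431 (2015), 529--544.

\bibitem{XY} Z. Xu and J. Yu, A sharp bound of crossing limit cycle for planar piecewise linear systems with a straight switching line, arXiv:2610.39490 (2026).

\end{thebibliography}

\end{document}
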